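\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Crystallization and monotone chains]{Crystallization in two dimensions and an Erd\H{o}s-Szekeres argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Heitmann-Radin crystallization theorem for sticky discs, including the assertions on boundary and curvature in the version of De Luca and Friesecke. The bonds of a configuration are sorted by direction into three families of monotone chains, and the energy of $N$ particles equals $-3N$ plus the number of chains. The labelling from the classical proof of the Erd\H{o}s-Szekeres theorem turns any three such families, bonded or not, into a lattice configuration with no more chains. Hence no two chains of a minimizer can be concatenated, and this forces crystalline order. The proof needs no induction on $N$, no Euler or Gauss-Bonnet formula, no table of small minimizers and no formula for the ground state energy.
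\end{abstract}

\maketitle

\section{Introduction}
Cold matter is usually crystalline, although the forces between its atoms make no reference to a lattice. At zero temperature, explaining this means showing that the configurations of least energy are pieces of a lattice. Our aim is to give a direct proof in the basic two-dimensional case, the sticky disc model.

We identify $\R^2$ with $\C$. The energy of a set $X=\{x_1,..,x_N\}$ of $N$ particles is
\begin{equation}\label{energy}
  \calE(X)=\sum_{j<k}V(|x_j-x_k|),\qquad
  V(r)=\begin{cases}+\infty, & r<1\\ -1, & r=1\\ 0, & r>1.\end{cases}
\end{equation}
Heitmann and Radin \cite{HR} proved that every minimizer is congruent to a subset of the triangular lattice
\begin{equation}\label{lattice}
  \calL=\{p+q\,\omega^2 \,:\, p,q\in\Z\},\qquad \omega=e^{i\pi/3}.
\end{equation}
De Luca and Friesecke \cite[Theorem 5.1]{DF} state the result with two further assertions: for $N\ge3$ the boundary of a minimizer is simply closed, and some minimizer has at most one point of negative curvature. All three assertions are proved in Theorem \ref{T:HR} below.

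The earlier proofs known to us remove the boundary layer of a minimizer and argue by induction. This method is due to Harborth \cite{Harborth}, who combined it with Euler's formula and the angle sum of a polygon to find the minimal energy $-\lfloor 3N-\sqrt{12N-3}\rfloor$. Heitmann and Radin used this value to analyze the case of equality. De Luca and Friesecke avoid the value by means of a discrete Gauss-Bonnet theorem and a competitor grown from closed shells, with the cases $N\le 9$ settled by inspection. A later variant by Del Nin and De Luca \cite{DD1}, which also covers soft discs, compares boundary lengths with those of explicit spiral configurations.

Here the whole configuration is treated at once, following the scheme
$$
  \mbox{configuration}\longrightarrow\mbox{monotone chains}\longrightarrow
  \mbox{integer labels}\longrightarrow\mbox{lattice competitor}.
$$
Cut a half-plane of directions into three sectors of opening $\pi/3$. The bonds pointing into the $k$-th sector split $X$ into some number $n_k$ of monotone chains, and
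$$
  \calE(X)=-3N+n_1+n_2+n_3 .
$$
The main step (Proposition \ref{P:rearr}) builds an $N$-particle subset of $\calL$ with energy at most $-3N+n_1+n_2+n_3$. It uses only the \emph{directions} of the links in the chains, not their lengths. So a link between two distant particles is worth as much as a bond, and a minimizer cannot have room for one (Lemma \ref{L:link}). Since the sectors can be rotated freely, this is a strong constraint, and two elementary applications of it give the theorem.

The closest earlier approach is the stratification method of Friedrich and Kreutz \cite{FK}, where the idea of counting chains instead of removing layers already appears. They treat the square lattice, using a three-body potential to keep the chains nearly straight, and they suggest that the strategy should extend to the triangular lattice. In \eqref{energy} nothing keeps chains straight, and we rely on monotonicity instead. For the maximum norm, Brass \cite{Brass} compared arbitrary configurations with lattice ones by a deformation argument, and Del Nin and De Luca \cite{DD2} obtained crystallization by showing that this comparison is strict. Our labels are those of Seidenberg's proof \cite{Seidenberg} of the Erd\H{o}s-Szekeres theorem on monotone subsequences \cite{ES}, in the three-colour form used by Loh \cite{Loh}. Sorting neighbours into fixed cones is a standard device in computational geometry \cite{Yao}. The only result we quote without proof is the textbook fact that in a 2-connected plane graph every face, including the unbounded one, is bounded by a cycle \cite[Section 4.2]{Diestel}.

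\section{Monotone chains in particle configurations}\label{S:chains}

\subsection{Bond graph}
A \emph{configuration} is a set $X\subset\C$ of $N\ge1$ points. It is a \emph{hard-sphere configuration} if all its interparticle distances are at least $1$. A pair of particles at distance exactly $1$ is then called a \emph{bond}, and is drawn as a segment. The particles and bonds form the \emph{bond graph}, and $-\calE(X)$ is the number of bonds. Two bonds at the same particle enclose an angle of at least $\pi/3$.

\subsection{Boundary and curvature}
We recall the notions from \cite{DF} which occur in the statement of the theorem. They are needed only for subsets of $\calL$ with connected bond graph. The \emph{faces} are the bounded components of the complement of the bond graph. The \emph{boundary} consists of the particles and bonds which border the unbounded component, and it is \emph{simply closed} if it is a cycle. The combinatorial Puiseux \emph{curvature} \cite{Knill, DF} is
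\begin{equation}\label{curv}
  K(x)=\begin{cases} 3-|S_1(x)| & \mbox{if $x$ is on the boundary,}\\
                     6-|S_1(x)| & \mbox{otherwise,}\end{cases}
\end{equation}
where $|S_1(x)|$ counts the edges between neighbours of $x$ after all faces have been triangulated. The faces of minimizers will turn out to be triangles already.

\subsection{Sectors and chains}
A \emph{sector} is a set $C=\{re^{i\theta} : r>0,\ \theta\in I\}$, where $I$ is an interval of length $\pi/3$ containing exactly one of its endpoints. Given $C$, we put
$$
  C_1=C,\qquad C_2=\omega C,\qquad C_3=\omega^2C .
$$
The six sectors $\pm C_1,\pm C_2,\pm C_3$ partition $\C\setminus\{0\}$.

Let $D$ be one of the cones $C_1$, $C_2$, $C_3$, $C_1\cup C_2$, $C_2\cup C_3$. A \emph{$D$-chain} is a sequence of points $y_1,..,y_m$, $m\ge 1$, whose successive differences $y_{t+1}-y_t$ lie in $D$. Since $D$ is closed under addition, we then have $y_t-y_s\in D$ for all $s<t$. The lengths of the differences are not restricted.

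\begin{lemma}\label{L:decomp} (Energy decomposition)
Let $X$ be a hard-sphere configuration and $C$ a sector. For $k=1,2,3$, draw an arrow from $x$ to $y$ whenever $\{x,y\}$ is a bond with $y-x\in C_k$. These arrows partition $X$ into directed paths, single points allowed, each of which is a $C_k$-chain. If $n_k$ is the number of these paths, then
\begin{equation}\label{decomp}
  \calE(X)=-3N+n_1+n_2+n_3 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Two vectors in $C_k$ enclose an angle less than $\pi/3$. So at most one arrow leaves each particle and at most one enters it. There is no directed cycle, because $C_k$ is closed under addition and $0\notin C_k$. Hence the arrows form disjoint paths, and there are $N-n_k$ arrows. Each bond gives an arrow for exactly one $k$. \qed

\section{Rearranging chains into a lattice configuration}\label{S:rearr}

\begin{proposition}\label{P:rearr} (Lattice competitor)
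Let $X$ be any set of $N\ge 1$ points in the plane and $C$ a sector. Suppose that for each $k=1,2,3$ the set $X$ is a union of $n_k$ $C_k$-chains. Then there is an $N$-particle configuration $Y\subset\calL$ with
\begin{equation}\label{comp}
  \calE(Y)\le-3N+n_1+n_2+n_3 ,
\end{equation}
in which at most one particle has exactly five bonds.
\end{proposition}

\noindent{\bf Proof.} We write points of $\calL$ in the coordinates $(p,q)$ of \eqref{lattice}. The unit vectors of $\calL$ are $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Thus bonds run along the \emph{lattice lines} on which $p$, $q$ or $p-q$ is constant.

\smallskip
{\bf Step 1: Labels.} For $x\in X$ let
\begin{align*}
  p(x)&:=\mbox{the largest number of points in a $(C_2\cup C_3)$-chain in $X$ ending at $x$},\\
  q(x)&:=\mbox{the largest number of points in a $(C_1\cup C_2)$-chain in $X$ ending at $x$}.
\end{align*}
A $(C_2\cup C_3)$-chain shares at most one point with a $C_1$-chain, so $p(x)\le n_1$. Likewise $q(x)\le n_3$. Hence the label $(p(x),q(x))$ lies in the box
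$$
  B:=\{1,..,n_1\}\times\{1,..,n_3\}\subset\calL .
$$
Any two points of $X$ can be named $x,y$ so that $y-x\in C_k$ for some $k$. Appending $y$ to a longest chain ending at $x$ shows that $q(y)>q(x)$ if $k\in\{1,2\}$, and $p(y)>p(x)$ if $k\in\{2,3\}$. So distinct points have distinct labels, and $\min\{p,q\}$ increases strictly along each $C_2$-chain. The hook
$$
  H_h:=\{(p,q)\in B \,:\, \min\{p,q\}=h\}
$$
therefore contains at most $n_2$ labels, and
\begin{equation}\label{hooks}
  N\le\sum_{h\ge1}\min\{n_2,\sharp H_h\}.
\end{equation}

{\bf Step 2: Competitor.} Cut $B$ into the diagonals $p-q=d$. Let $Z$ be the union of the $n_2$ longest ones, or of all of them if there are fewer. The diagonal $p-q=d$ has $\min\{n_1,n_3,n_1-d,n_3+d\}$ points. This is concave in $d$, so we can break ties in such a way that the chosen diagonals are consecutive. Then $Z$ is a possibly degenerate lattice hexagon, given by upper and lower bounds on $p$, $q$ and $p-q$.

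A diagonal with $\ell$ points has one point in each of $H_1,..,H_\ell$. So $\sharp H_h$ is the number of diagonals with at least $h$ points, and $Z$ contains exactly $\min\{n_2,\sharp H_h\}$ points of $H_h$. By \eqref{hooks}, $\sharp Z\ge N$. Let $Y$ consist of the first $N$ points of $Z$ in the lexicographic order of $(p-q,\,p)$.

The hexagon is convex and the order is monotone along every line, so $Y$ meets each lattice line in consecutive lattice points. A lattice line containing $m\ge 1$ points of $Y$ thus carries $m-1$ bonds. Each point lies on three lattice lines, and at most $n_1+n_2+n_3$ lattice lines meet $Y$. This gives \eqref{comp}.

\smallskip
{\bf Step 3: Particles with five bonds.} Let $d$ be the largest value of $p-q$ on $Y$, and let $Z':=Z\cap\{p-q\le d\}$. Each of the functions $\pm p$, $\pm q$, $\pm(p-q)$ increases by $1$ along two of the six unit vectors. So a point of $Z'$ with one lattice neighbour outside $Z'$ has at least two such neighbours.

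If $(p,q)\in Y$ has exactly five bonds, its six lattice neighbours therefore lie in $Z'$, whence $p-q<d$. The missing neighbour belongs to $Z'\setminus Y$, which is contained in diagonal $d$. So the consecutive points $(p,q-1)$ and $(p+1,q)$ lie on diagonal $d$, and exactly one of them is in $Y$. Then $(p,q-1)$ is the last point of $Y$, which determines $(p,q)$. \qed

\medskip
For minimizers the proposition has the following local consequence.

\begin{lemma}\label{L:link} (No room for another link)
Let $X$ be a minimizer of \eqref{energy}, $C$ a sector, and $x,y\in X$ with $y-x\in C$. Then there is a unit vector $v\in C$ such that $x+v\in X$ or $y-v\in X$.
\end{lemma}

\noindent{\bf Proof.} Otherwise $x$ is the last point of one of the $n_1$ paths in Lemma \ref{L:decomp}, and $y$ is the first point of one. These paths are different, since $x-y\notin C\cup\{0\}$. Together they form a single $C$-chain. Proposition \ref{P:rearr}, applied with $n_1-1$, $n_2$, $n_3$, now gives an $N$-particle configuration $Y$ with $\calE(Y)\le\calE(X)-1$, a contradiction. \qed

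\section{A short proof of crystallization in the Heitmann-Radin model}\label{S:proof}
Minimizers exist for every $N$, because the energy takes only finitely many values. They have finite energy, so they are hard-sphere configurations.

\begin{theorem}\label{T:HR} Let $N\ge1$.
\begin{itemize}
\item[(i)] Every $N$-particle minimizer of \eqref{energy} becomes a subset of $\calL$ after a rotation and a translation.
\item[(ii)] If $N\ge3$, the boundary of every minimizer is simply closed, and all its faces are unit triangles.
\item[(iii)] Some minimizer has at most one point of negative curvature.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} For $N\le2$ a minimizer is a point or a single bond, and the claims are clear. Let $X$ be a minimizer with $N\ge3$.

\smallskip
{\bf Step 1: The bond graph is 2-connected.} This step is standard \cite{DF, DD1}. If the graph were disconnected, we could translate one component towards another particle until it first comes within distance $1$ of the rest. This would gain a bond and lose none. If $X\setminus\{z\}$ split into two nonempty parts with no bond between them, each part would contain a neighbour of $z$. Rotating one part about $z$ until its first contact with the other would again gain a bond.

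In particular, every particle $z$ has at least two bonds. We call the angle between two cyclically consecutive bonds at $z$ a \emph{gap} if it is larger than $\pi/3$.

\smallskip
{\bf Step 2: Every gap is at least $2\pi/3$.} A smaller gap would give two particles $x,y$ at a distance $r\in(1,\sqrt3)$. Apply Lemma \ref{L:link} with a sector bisected by $y-x$. In both of its alternatives, $y-x-v$ is a difference of two points of $X$, and it is nonzero since $r>1$. But the angle between $v$ and $y-x$ is at most $\pi/6$, so
$$
  |y-x-v|^2\le r^2-\sqrt3\,r+1<1 .
$$
This contradicts the hard-sphere condition.

\smallskip
{\bf Step 3: The ray bisecting a gap at $z$ meets no particle other than $z$, and no bond other than those at $z$.} Choose coordinates in which $z=0$ and the ray is $[0,\infty)$. By Step 2, $X$ contains no unit vector $v$ with $|\arg v|<\pi/3$. Consider the half-strip
$$
  S:=\{w\in\C \,:\, \Re w>-\tfrac12,\ |\Im w|<\tfrac{\sqrt3}{2}\}.
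$$
We claim that $X\cap S=\{0\}$. If not, let $y$ be a nonzero point of $X\cap S$ with least real part. After a reflection we may assume $\Im y\ge0$. Since $|y|\ge1$, we have $\Re y>\frac12$, and so $y$ lies in the sector $C=\{0\le\arg w<\pi/3\}$. No unit vector of $C$ belongs to $X$. Hence Lemma \ref{L:link}, with $x=0$, gives a unit vector $v\in C$ with $y-v\in X\setminus\{0\}$. As $\frac12<\Re v\le1$ and $0\le\Im v<\frac{\sqrt3}{2}$, the point $y-v$ lies in $S$ and has smaller real part than $y$. This contradiction proves the claim.

A bond which meets $(0,\infty)$ has an endpoint within distance $\frac12$ of the meeting point. That endpoint lies in $S$, so it is $0$. A bond containing $0$ ends there, by the hard-sphere condition. This completes Step 3.

\smallskip
{\bf Step 4: Crystallization.} Suppose that a particle $z$ has two gaps. Their bisecting rays cut the plane into two open wedges, each containing a neighbour of $z$. By Step 3, the wedges cover $X\setminus\{z\}$ and no bond leads from one to the other. This contradicts Step 1.

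So at each particle all angles between consecutive bonds, with at most one exception, equal $\pi/3$. The bonds at a particle therefore have the same direction modulo $\pi/3$, and by connectedness so do all bonds of $X$. Move one bond to $\{0,1\}$. Then every bond vector is a power of $\omega$, and connectedness gives $X\subset\calL$. This proves (i).

\smallskip
{\bf Step 5: Boundary and curvature.} The bond graph is now a 2-connected plane graph, so its boundary is a cycle. By Step 3, every gap opens into the unbounded component of the complement. Hence each corner of a face has angle $\pi/3$, and the face is the unit triangle spanned by the two bonds at that corner. This proves (ii).

Finally, apply Proposition \ref{P:rearr} to the chains of $X$ from Lemma \ref{L:decomp}. The resulting configuration $Y$ satisfies $\calE(Y)\le\calE(X)$. So it is a minimizer, and by (ii) triangulation adds no edges to it. A particle of $Y$ with six bonds is not on the boundary and has $K=0$. If a particle has at most four bonds, its neighbours span at most three edges of the surrounding hexagon, so $K\ge0$ by \eqref{curv}. Negative curvature thus requires exactly five bonds, and $Y$ has at most one such particle. This proves (iii). \qed

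\section{Concluding remarks}
The proof never determines which numbers $n_1,n_2,n_3$ are optimal. The competitor is built from the numbers which the minimizer itself supplies, and this is why no case distinctions or estimates depending on $N$ arise.

In Lemma \ref{L:decomp}, the hard-sphere condition enters only through the lower bound $\pi/3$ on bond angles, and Proposition \ref{P:rearr} does not assume it at all. These two results therefore also apply to any graph on $N$ points drawn with straight edges, of any lengths and with crossings allowed, in which edges at a common vertex enclose angles of at least $\pi/3$. Such a graph has no more edges than an $N$-particle minimizer of \eqref{energy} has bonds.

\begin{thebibliography}{99}

\bibitem{Brass} P. Brass, Erd\H{o}s distance problems in normed spaces, \emph{Comput. Geom.} \textbf{6} (1996), 195--214.

\bibitem{DF} L. De Luca, G. Friesecke, Crystallization in two dimensions and a discrete Gauss-Bonnet theorem, \emph{J. Nonlinear Sci.} \textbf{28} (2018), 69--90; arXiv:1605.00034.

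\bibitem{DD1} G. Del Nin, L. De Luca, A crystallization result in two dimensions for a soft disc affine potential, arXiv:2305.06449.

\bibitem{DD2} G. Del Nin, L. De Luca, The square sticky disk: crystallization and Gamma-convergence to the octagonal anisotropic perimeter, arXiv:2503.20439.

\bibitem{Diestel} R. Diestel, \emph{Graph Theory}, 5th edn., Springer, Berlin (2017).

\bibitem{ES} P. Erd\H{o}s, G. Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{FK} M. Friedrich, L. Kreutz, A proof of finite crystallization via stratification, arXiv:2209.14880.

\bibitem{Harborth} H. Harborth, L\"osung zu Problem 664A, \emph{Elem. Math.} \textbf{29} (1974), 14--15.

\bibitem{HR} R.C. Heitmann, C. Radin, The ground state for sticky disks, \emph{J. Stat. Phys.} \textbf{22} (1980), 281--287.

\bibitem{Knill} O. Knill, A discrete Gauss-Bonnet type theorem, \emph{Elem. Math.} \textbf{67} (2012), 1--17.

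\bibitem{Loh} P.-S. Loh, Directed paths: from Ramsey to Ruzsa and Szemer\'edi, arXiv:1505.07312.

\bibitem{Seidenberg} A. Seidenberg, A simple proof of a theorem of Erd\H{o}s and Szekeres, \emph{J. London Math. Soc.} \textbf{34} (1959), 352.

\bibitem{Yao} A.C. Yao, On constructing minimum spanning trees in $k$-dimensional spaces and related problems, \emph{SIAM J. Comput.} \textbf{11} (1982), 721--736.

\end{thebibliography}
\end{document}
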